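\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Fl}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lev}{lev}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title[Flag and face numbers without central symmetry]
{Lower bounds for flag and face numbers\\ without central symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $d$-polytope with Minkowski asymmetry $a$ has at least $(1+1/a)^d\,d!$ flags and at least $\big(2+\frac1{10a\log 2a}\big)^d$ faces. Hence any constant bound on the asymmetry forces exponentially more flags and faces than the simplex has. The case $a=1$ of the first bound is Kalai's flag conjecture. In both bounds the dependence on $a$ is optimal up to a logarithmic factor.
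\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\RR^d$ be a $d$-dimensional convex polytope. We write $\Fl(P)$ for its number of \emph{flags} (maximal chains of faces), and $f(P)$ for its number of non-empty faces, $P$ included. Both numbers are minimized by the simplex, where they equal $(d+1)!$ and $2^{d+1}-1$. The \emph{Minkowski asymmetry} of $P$ is the least $a$ such that
\[-(P-x)\subseteq a(P-x)\quad\text{for some $x\in P$}.\]
It ranges from $a=1$ for centrally symmetric polytopes to $a=d$ for simplices.

Kalai conjectured that central symmetry forces $\Fl(P)\ge 2^dd!$ and $f(P)\ge 3^d$ (see \cite{Kalai,SWZ,FVW}). Winter \cite{Winter} recently deduced the first inequality from Mahler's conjecture, a proof of which was given by OpenAI \cite{OpenAI}. We show that an exponential gain over the simplex needs no exact symmetry, and we estimate it for every polytope.

\begin{theorem}\label{thm:flags}
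Every $d$-polytope $P$ of asymmetry at most $a$ satisfies
\[\Fl(P)\ge\Big(1+\frac1a\Big)^d d!.\]
\end{theorem}

A centrally symmetric simple polytope has at least $2^d$ vertices, by a theorem of B\'ar\'any and Lov\'asz \cite{BL}. This now extends to all simple polytopes.

\begin{corollary}\label{cor:simple}
A simple (resp.\ simplicial) $d$-polytope of asymmetry at most $a$ has at least $(1+1/a)^d$ vertices (resp.\ facets).
\end{corollary}
\begin{proof}
Each vertex (resp.\ facet) belongs to exactly $d!$ flags.
\end{proof}

For example, if a simple polytope has only polynomially many vertices, then each of its realizations has asymmetry $\Omega(d/\log d)$. Our second result concerns faces, and again applies to arbitrary polytopes. All logarithms are natural.

\begin{theorem}\label{thm:faces}
Every $d$-polytope $P$ of asymmetry at most $a$ satisfies
\[f(P)\ge\Big(2+\frac1{10\,a\log(2a)}\Big)^d.\]
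\end{theorem}

We obtain it from Theorem~\ref{thm:flags} and a relation between flags and faces in which asymmetry plays no role. For $\delta\ge0$ put
\[\alpha(\delta):=\int_0^{1/2}\log\Big(1+\frac\delta x\Big)\,dx,\qquad
\beta(\delta):=\int_{1/2}^1\log\Big(1+\frac\delta x\Big)\,dx,\]
so that $\alpha(\delta)+\beta(\delta)=(1+\delta)\log(1+\delta)-\delta\log\delta$.

\begin{theorem}\label{thm:shadow}
Let $P$ be a $d$-polytope, $n:=d+1$ and $\delta\ge0$. Then
\[\Fl(P)\ge n!\,e^{2n(\alpha(\delta)+\beta(\delta))}\quad\Longrightarrow\quad f(P)+1\ge 2^ne^{2n\beta(\delta)}.\]
\end{theorem}

\begin{corollary}\label{cor:square}
Every $d$-polytope satisfies $\Fl(P)\le(d+1)!\,(f(P)+1)^2$.
\end{corollary}
\begin{proof}
Choose $\delta$ so that the hypothesis of Theorem~\ref{thm:shadow} is an equality, and use
\[\alpha(\delta)-\beta(\delta)=\int_0^{1/2}\log\frac{(x+\delta)(x+\frac12)}{x(x+\frac12+\delta)}\,dx\le\int_0^{1/2}\log\frac{x+\frac12}{x}\,dx=\log2.\qedhere\]
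\end{proof}

To see how much room is left, let $a$ be an integer dividing $d$. The product of $d/a$ simplices of dimension $a$ has asymmetry $a$, and
\[\Fl=(1+a)^{d/a}\,d!,\qquad f=(2^{a+1}-1)^{d/a}<(2+2/a)^d.\]
So in Theorems~\ref{thm:flags} and~\ref{thm:faces} the exponential rate of gain over the simplex is optimal up to a factor $O(\log 2a)$. We suspect that these examples are extremal.

\begin{conjecture}\label{conj}
If $P$ has asymmetry at most $a\in\{1,2,\dots\}$, then
\begin{enumerate}[label=\upshape(\textit{\roman*})]
\item $\Fl(P)\ge(1+a)^{d/a}\,d!$, and
\item $f(P)\ge(2^{a+1}-1)^{d/a}$.
\end{enumerate}
\end{conjecture}

For $a=1$, part (\textit{ii}) is Kalai's $3^d$ conjecture, which we do not prove. Our argument gives only $f(P)\ge2.28^d$ in that case. Counting flags alone cannot reach $3^d$: the dual of the cyclic $d$-polytope with $3d/2$ vertices has $2^{d+o(d)}d!$ flags, but only $2^{3d/2+o(d)}$ faces.

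\subsection{A comment on earlier work}

The $3^d$ conjecture is known for simple and simplicial polytopes \cite{Stanley}, for $d\le4$ \cite{SWZ}, and for unconditional polytopes \cite{CP,SW}, among other classes. These results use exact symmetry. The bounds of Figiel, Lindenstrauss and Milman \cite{FLM} and of Barvinok \cite{Barvinok} also allow polytopes that lie between two suitable Euclidean balls. They trade the number of vertices against the number of facets.

Winter's inequality $\Fl(P)\ge(d!)^2\vol(P)\vol((P-P)^\circ)$ holds for every polytope. Together with Mahler's inequality for $P-P$ and $\vol(P-P)\le(1+a)^d\vol(P)$ it yields
\[\Fl(P)\ge\Big(\frac4{1+a}\Big)^dd!.\]
This is weaker than Theorem~\ref{thm:flags} for every $a>1$, and says nothing once $a\ge3$.

Our proof of Theorem~\ref{thm:flags} involves no volume product, but it borrows from both \cite{OpenAI} and \cite{Winter}. From the former we take Lemma~\ref{lem:mass}. We apply it to a lopsided rectangle, one side of which is bent by exponentially small amounts. The flags then appear at logarithmic distances from the boundary, much as they do in Funk geometry \cite{FVW}. That each flag appears at most once follows from a version of the induction along a flag in \cite{Winter}. The proof of Theorem~\ref{thm:shadow} is in the spirit of the entropy proof of the Kruskal--Katona theorem by Chao and Yu \cite{CY}; for shadow bounds in face lattices see also Wegner \cite{Wegner}.

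\section{Feasible bases}\label{sec:bases}

Let $b_1,\dots,b_m$ be non-zero real linear forms that span $(\RR^d)^*$, extended complex-linearly to $\CC^d$. A \emph{basis} is an ordered tuple $J=(j_1,\dots,j_d)$ such that $b_{j_1},\dots,b_{j_d}$ are independent.

Let $D\subset\CC$ be a bounded Jordan domain containing $0$, and let $\omega$ be its harmonic measure seen from $0$. For $w\in(\partial D)^d$, let $Z_J(w)\in\CC^d$ be the solution of $b_{j_k}Z=w_k$, $k=1,\dots,d$. We call $J$ \emph{feasible for $w$} if $b_jZ_J(w)\in\overline D$ for all $j$. Let $N(w)\le m^d$ be the number of bases feasible for $w$. It is a symmetric function of $w_1,\dots,w_d$.

\begin{lemma}[{\cite[Section 5]{OpenAI}}]\label{lem:mass}
$\displaystyle\int N\,d\omega^{\otimes d}\ge d!$.
\end{lemma}

For completeness we recall how this follows from the classical monotonicity of Lelong numbers, which we use in the following form (see \cite[Chapter III]{Demailly}, or \cite[Section 4]{OpenAI} for a direct proof). Let $\Omega\subseteq\CC^d$ be open and let $\Phi\colon\Omega\to\CC^m$ be holomorphic with $\Phi^{-1}(0)=\{0\}$. Assume that $\{|\Phi|\le s\}$ is compact for all $s<1$, and that the Taylor series of $\Phi$ at $0$ starts with a homogeneous map of degree $k$ vanishing only at $0$. Then
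\begin{equation}\label{eq:lelong}
\int_{\{|\Phi|<1\}}\sum_{|I|=d}\Big|\det\frac{\partial\Phi_I}{\partial z}\Big|^2\,dV\ge\frac{(\pi k)^d}{d!},
\end{equation}
where $I$ runs over the $d$-subsets of $\{1,\dots,m\}$.

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
Let $g$ map $D$ conformally onto the unit disk, with $g(0)=0$. Its inverse extends continuously to the closed disk and carries the uniform measure on the circle to $\omega$. Apply \eqref{eq:lelong} to
\[\Omega=\{z\mid b_jz\in D\text{ for all }j\},\qquad \Phi_j(z)=g(b_jz)^k.\]
Only independent sets $I$ contribute. For such a set, use the coordinates $(\rho,\theta)$ given by $g(b_jz)=\rho_j^{1/2k}e^{i\theta_j}$, $j\in I$. As $|\Phi|<1$ implies $\sum_{j\in I}\rho_j<1$, the contribution of $I$ is at most
\[(\pi k)^d\int_{\rho\ge0,\ \sum\rho_j<1}\ \int_{[0,2\pi)^d}\mathbf 1\big[z(\rho,\theta)\in\Omega\big]\,\frac{d\theta}{(2\pi)^d}\,d\rho.\]
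For $k\to\infty$ the point $z(\rho,\theta)$ tends to $Z_I(w)$, where $w_j=g^{-1}(e^{i\theta_j})$. By Fatou's lemma, the upper limit of the double integral is at most $p_I/d!$, where $p_I$ is the $\omega^{\otimes d}$-probability that $I$, in any fixed order, is feasible. Thus $\sum_Ip_I\ge1$. Each $I$ has $d!$ orders.
\end{proof}

\section{Proof of Theorem~\ref{thm:flags}}

Translate $P$ so that $-P\subseteq aP$. The origin is then an interior point, and we can write $P=\{x\mid b_jx\le1,\ j=1,\dots,m\}$ with one form for each facet. Every interior point $x$ satisfies $-a<b_jx<1$.

The plan is to apply Lemma~\ref{lem:mass} to a domain close to the strip $-a<\Re w<1$. Only its right side will matter, and that side has harmonic measure about $a/(1+a)$. We bend it in such a way that feasible bases can be told apart by flags. For $R,T\ge1$ set
\[D:=\big\{x+iy\ \big|\ |y|<T,\ -a<x<1-e^{-R(y+T+1)}\big\}.\]
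The right side is parametrized by $\gamma(y):=1-e^{-R(y+T+1)}+iy$, $|y|\le T$. Let $\nu_R$ be the restriction of $\omega$ to this side, viewed as a measure on $[-T,T]$, and write $N_R(y):=N(\gamma(y_1),\dots,\gamma(y_d))$.

We need three estimates:
\begin{align}
\nu_R([-T,T])&\le\frac a{1+a-e^{-R}},\label{eq:right}\\
\omega(\text{horizontal sides})&\le\frac2{\cosh(T/(1+a))}=:\eta(T),\label{eq:horizontal}\\
\nu_R([y_0-\rho,y_0+\rho])&\le5\rho\qquad\text{for all $y_0$ and $\rho\ge e^{-R}$}.\label{eq:interval}
\end{align}
They follow from $u(0)=\int u\,d\omega$, applied in turn to the following harmonic functions of $w=x+iy$, all of which are non-negative on $\overline D$:
\[a+x,\qquad\cos\frac{x-(1-a)/2}{1+a}\,\cosh\frac y{1+a},\qquad\Re\frac{\rho}{1+\rho+iy_0-w}.\]
For \eqref{eq:horizontal}, note that the cosine exceeds $1/2$ on $\overline D$. For \eqref{eq:interval}, note that the third function is at least $1/5$ on the arc in question and at most $\rho$ at the origin.

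If $J$ is feasible for $w$, then $\Re Z_J(w)$ is an interior point of $P$. Hence no $w_k$ lies on the left side of $D$. So Lemma~\ref{lem:mass} and \eqref{eq:horizontal} give
\begin{equation}\label{eq:start}
d!\le\int N_R\,d\nu_R^{\otimes d}+d\,m^d\,\eta(T).
\end{equation}

For a basis $J$ and any $j$, expand $b_j=\sum_{l=1}^dc_{jl}\,b_{j_l}$. Let $\mathcal H\subset\RR^d$ be the union of the hyperplanes $y_k=y_l$ for $k\ne l$, and of the hyperplanes
\begin{equation}\label{eq:tie}
\textstyle\sum_lc_{jl}\,y_l=y_k\qquad\text{for all $J$, all $k$ and all $j\ne j_k$}.
\end{equation}
These are indeed hyperplanes, since the forms $b_j$ are distinct. The set $\mathcal H$ is invariant under permutations of the coordinates.

\begin{lemma}\label{lem:count}
Fix $T$ and a compact set $K\subseteq[-T,T]^d\setminus\mathcal H$. If $R$ is large enough, then $N_R(y)\le\Fl(P)$ for all $y\in K$.
\end{lemma}

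Let us first see that this suffices. By \eqref{eq:interval} and Fubini's theorem, the open $\rho$-neighborhood of $\mathcal H$ has $\nu_R^{\otimes d}$-measure at most $C\rho$ for large $R$, where $C$ depends only on $P$. We apply Lemma~\ref{lem:count} to the complement of this neighborhood. For $R\to\infty$, \eqref{eq:start} and \eqref{eq:right} yield
\[d!\le\Fl(P)\Big(\frac a{1+a}\Big)^d+m^d\big(C\rho+d\,\eta(T)\big).\]
Letting $\rho\to0$ and $T\to\infty$ proves Theorem~\ref{thm:flags}.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Suppose not. Then there are sequences $R\to\infty$ and $y^R\to y\in K$, and a fixed set $\mathcal J$ of more than $\Fl(P)$ bases, such that every $J\in\mathcal J$ is feasible for $(\gamma(y^R_1),\dots,\gamma(y^R_d))$ along the whole sequence. By symmetry we may assume $y_1>\dots>y_d$. Put
\[\eps_l:=e^{-R(y^R_l+T+1)}\quad(l\le d),\qquad\eps_{d+1}:=1.\]
Then $\eps_l/\eps_{l+1}\to0$ for $l=1,\dots,d$.

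Fix $J\in\mathcal J$ and write $Z_J=X^R+iY^R$. The vectors $Y^R$ converge to the solution $Y$ of $b_{j_k}Y=y_k$, $k=1,\dots,d$. With $c_{j,d+1}:=1-\sum_{l\le d}c_{jl}$ we have
\begin{equation}\label{eq:slack}
1-b_jX^R=\sum_{l=1}^{d+1}c_{jl}\,\eps_l.
\end{equation}
Define the \emph{level} $\lev(j)$ as the largest $l$ with $c_{jl}\ne0$. In particular $\lev(j_k)=k$. By feasibility \eqref{eq:slack} is positive, and therefore
\begin{equation}\label{eq:positive}
c_{j,\lev(j)}>0\qquad\text{for all $j$}.
\end{equation}
We reach a contradiction in two steps:
\begin{enumerate}[label=\upshape(\textit{\roman*})]
\item there is a flag whose face of codimension $k$ lies in exactly the facets of level at most $k$, for $k=0,\dots,d$, and
\item different bases in $\mathcal J$ give different flags.
\end{enumerate}

Proof of (\textit{i}): let $x_k$ be the point with $b_{j_l}x_k=1$ for $l\le k$ and $b_{j_l}x_k=1-\eps_l$ for $l>k$. Then $1-b_jx_k=\sum_{l>k}c_{jl}\eps_l$. This is zero if $\lev(j)\le k$. Otherwise it is positive for large $R$, by \eqref{eq:positive}. So $x_k\in P$, and $x_k$ lies in precisely the facets of level at most $k$. The forms of these facets span the same space as $b_{j_1},\dots,b_{j_k}$. Hence the smallest face containing $x_k$ has codimension $k$, and these faces are nested.

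Proof of (\textit{ii}): feasibility implies $1-b_jX^R\ge e^{-R(b_jY^R+T+1)}$ for all $j$. If $\lev(j)=k\le d$, the left side is $(c_{jk}+o(1))\,\eps_k$. Taking logarithms and dividing by $R$, we find
\begin{equation}\label{eq:Y}
b_jY\ge y_k\qquad\text{whenever $\lev(j)=k\le d$}.
\end{equation}
Suppose that $J'\in\mathcal J$, with limit vector $Y'$, gives the same flag as $J$. Then the two bases define the same levels. Assume that $j_l=j'_l$ for all $l<k$, so that $b_{j_l}(Y-Y')=0$ for $l<k$. Both $j_k$ and $j:=j'_k$ have level $k$. Applying \eqref{eq:Y} to $J$ and to $J'$, we obtain
\[0\le b_jY-y_k=b_j(Y-Y')=c_{jk}\,b_{j_k}(Y-Y')=c_{jk}\,(y_k-b_{j_k}Y')\le0.\]
Thus $b_jY=y_k$, which is equation \eqref{eq:tie}. As $y\notin\mathcal H$, we must have $j=j_k$. By induction on $k$, $J=J'$.
\end{proof}

\section{Random flags}\label{sec:random}

In this section faces are indexed by \emph{rank}, that is, dimension plus one. Let $Q$ be a polytope of rank $n$, and let
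\[\varnothing=F_0\subset F_1\subset\dots\subset F_n=Q\]
be a uniformly random flag. Every interval of the face lattice is again the face lattice of a polytope. Given $F_i$ and $F_k$, the faces in between form a uniformly random flag of $[F_i,F_k]$, independent of the remaining faces. We write $H$ for Shannon entropy.

\begin{lemma}\label{lem:coupling}
If $n\ge2$, there is a random pair $(v,G)$ such that $v$ is distributed as $F_1$, $G$ is distributed as $F_{n-1}$, always $v\notin G$, and
\[H(G\mid v)\ge H(G)-\log n.\]
\end{lemma}
\begin{proof}
For $0<i<n$ let $\tau_i$ be the involution on flags that replaces the face of rank $i$ by the only other possible one. For a flag $C=(C_0,\dots,C_n)$ define vertices by
\[v_1(C):=C_1,\qquad v_i(C):=v_{i-1}(\tau_{i-1}C).\]
The rank $i-1$ faces of $C$ and $\tau_{i-1}C$ intersect in $C_{i-2}$. By induction, $v_i(C)$ therefore lies in $C_i$ but not in $C_{i-1}$. So $v_1(C),\dots,v_n(C)$ give a basis of $\RR^n$ after homogenization. Since the $\tau_i$ are bijections, each $v_i(C)$ is distributed as $F_1$ when $C$ is uniform. Dually, we obtain facets $G_1(C),\dots,G_n(C)$, each distributed as $F_{n-1}$, whose defining forms are a basis of $(\RR^n)^*$.

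Let $C,C'$ be independent uniform flags. The matrix pairing the vertices $v_i(C)$ with the forms of the facets $G_j(C')$ has non-zero determinant. We can thus fix a permutation $\pi=\pi_{C,C'}$ with $v_i(C)\notin G_{\pi(i)}(C')$ for all $i$. Choose $i$ uniformly and independently, and put $(v,G):=(v_i(C),G_{\pi(i)}(C'))$. Each of $i$ and $\pi(i)$ is uniform and independent of $(C,C')$, so the marginals are as claimed. Moreover,
\begin{align*}
\Pr[v=v^*,\,G=G^*]&\le\frac1n\sum_{i,j}\Pr[v_i(C)=v^*]\Pr[G_j(C')=G^*]\\
&=n\Pr[v=v^*]\Pr[G=G^*].
\end{align*}
Hence the mutual information of $v$ and $G$ is at most $\log n$.
\end{proof}

For $0\le i<k\le n$ define
\[\Delta(i,k):=H(F_{k-1}\mid F_i,F_k)-\log(k-i).\]
These numbers vanish for the simplex, and $\Delta(i,i+1)=0$ always. The next lemma is the key to Theorem~\ref{thm:shadow}.

\begin{lemma}\label{lem:KK}
For $0\le i<s<k\le n$,
\[(k-i)\,e^{\Delta(i,k)}\ge(k-s)\,e^{\Delta(s,k)}+(s-i)\,e^{\Delta(i,s)+\Delta(s-1,k)}.\]
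\end{lemma}
\begin{proof}
We construct a random quadruple $(A,F,G,B)$ in two ways. In both, $(A,F,B)$ is distributed as $(F_i,F_s,F_k)$, and $(A,G,B)$ is distributed as $(F_i,F_{k-1},F_k)$.

The first way is to take $(F_i,F_s,F_{k-1},F_k)$. Then $F\subseteq G$, and $H(G\mid A,F,B)$ equals
\[H_0:=\Delta(s,k)+\log(k-s).\]

The second way is to take $(A,E,B):=(F_i,F_{s-1},F_k)$, and then to choose the atom $F$ and the coatom $G$ of the interval $[E,B]$ by Lemma~\ref{lem:coupling}. This interval has rank $k-s+1$. Now $F\not\subseteq G$, so that $E=F\cap G$ is determined by $F$ and $G$. Therefore $H(G\mid A,F,B)$ equals
\[H_1:=H(E\mid A,F,B)+H(G\mid A,E,F,B)\ge\Delta(i,s)+\log(s-i)+\Delta(s-1,k).\]

Mix the two constructions with probabilities proportional to $e^{H_0}$ and $e^{H_1}$. Which one was used is independent of $(A,F,B)$, and can be read off from $(F,G)$. So for the mixture
\[\log(e^{H_0}+e^{H_1})=H(G\mid A,F,B)\le H(G\mid A,B)=\Delta(i,k)+\log(k-i).\qedhere\]
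\end{proof}

The case $s=i+1$ of Lemma~\ref{lem:KK} shows
\begin{equation}\label{eq:mu}
\mu(i,k):=\Delta(i,k)-\Delta(i+1,k)\ge0\qquad(k\ge i+2).
\end{equation}
In particular $\Delta\ge0$. Put $\delta_s:=s\,(e^{\Delta(0,s)}-1)$. The case $i=0$, combined with $\Delta(s-1,k)\ge\Delta(s,k)$, gives
\begin{equation}\label{eq:spread}
\sum_{i<s}\mu(i,k)=\Delta(0,k)-\Delta(s,k)\ge\log\Big(1+\frac{\delta_s}k\Big)\qquad(0<s<k).
\end{equation}
Since $\Delta(s,k)\ge0$, this also implies
\begin{equation}\label{eq:monotone}
0=\delta_1\le\delta_2\le\dots\le\delta_n.
\end{equation}

Finally, for $i\le k$ let
\[\varphi(i,k):=H(F_i,\dots,F_k\mid F_i,F_k)-\log\,(k-i)!=\sum_{l=i+1}^k\Delta(i,l),\]
where the second equality is the chain rule. We have $\varphi(0,n)=\log(\Fl(Q)/n!)$ and
\[\mu(i,k)=\varphi(i,k)-\varphi(i+1,k)-\varphi(i,k-1)+\varphi(i+1,k-1).\]
Passing to the polar of $Q$ reverses all flags. It therefore replaces $\varphi(i,k)$ and $\mu(i,k)$ by $\varphi(n-k,n-i)$ and $\mu(n-k,n-i)$.

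\section{Proofs of Theorems~\ref{thm:faces} and~\ref{thm:shadow}}

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
The case $\delta=0$ is the bound given by the simplex, so let $\delta>0$. The function $\alpha'(y)=\int_0^{1/2}dx/(x+y)$ is log-convex, and $\beta'(y)=\alpha'(y+\frac12)$. Hence $\alpha'/\beta'$ is non-increasing. With $t:=\alpha'(\delta)/\beta'(\delta)$ it follows that
\begin{equation}\label{eq:t}
\int_0^\infty\big(\alpha'(y)-t\beta'(y)\big)_+\,dy=\alpha(\delta)-t\beta(\delta).
\end{equation}

Let $Q$ be the join of $2r$ copies of $P$, where $r$ is large. For the rest of this proof $n=2r(d+1)$ denotes the rank of $Q$, and $h:=n/2$. We use the notation of Section~\ref{sec:random} for $Q$. Both $f+1$ and $\Fl/(\operatorname{rank})!$ are multiplicative under joins, so the hypothesis reads
\begin{equation}\label{eq:hyp}
\varphi(0,n)\ge2n\big(\alpha(\delta)+\beta(\delta)\big).
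\end{equation}
The numbers of vertices and of facets of $Q$ are at most some $M=O(n)$. Here and below the implied constants depend only on $P$ and $\delta$. No face of $Q$ has more than $M$ facets, and so $\delta_s\le M$ and $\Delta(0,s)\le\log M$.

We will bound the entropy of the middle face $F_h$. By the chain rule,
\begin{equation}\label{eq:middle}
H(F_h)=\log\binom nh+\kappa,\qquad\text{where}\quad\kappa:=\varphi(0,n)-\varphi(0,h)-\varphi(h,n).
\end{equation}
Telescoping gives $\kappa=\sum_{i<h<k}\mu(i,k)$. Let $\kappa_-$ and $\kappa_+$ be the parts of this sum with $i+k<n$ and with $i+k>n$. Polarity exchanges them, and $\kappa_-+\kappa_+\le\kappa$ by \eqref{eq:mu}. Using \eqref{eq:spread} with $k=n-s$, we get
\[\kappa_-\ge\sum_{s=1}^{h-1}\log\Big(1+\frac{\delta_s}{n-s}\Big),\qquad\text{while}\qquad\varphi(0,h)\le\log M+\sum_{s=1}^{h-1}\log\Big(1+\frac{\delta_s}s\Big).\]
Consequently
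\[\varphi(0,h)-t\kappa_-\le\log M+\int_0^M\sum_{s<h:\ \delta_s>y}\Big(\frac1{s+y}-\frac t{n-s+y}\Big)\,dy.\]
By \eqref{eq:monotone}, the inner sum runs over a final segment of $\{1,\dots,h-1\}$. Its terms decrease with $s$. It is therefore either non-positive or at most the full sum, and
\[\sum_{s=1}^{h-1}\Big(\frac1{s+y}-\frac t{n-s+y}\Big)\le\alpha'\Big(\frac yn\Big)-t\beta'\Big(\frac yn\Big)+\frac th.\]
With \eqref{eq:t} we arrive at
\[\varphi(0,h)\le t\kappa_-+n\big(\alpha(\delta)-t\beta(\delta)\big)+O(\log n).\]
Applied to the polar of $Q$, this gives the same bound for $\varphi(h,n)$, with $\kappa_+$ in place of $\kappa_-$. Adding the two bounds,
\[\varphi(0,n)\le(1+t)\,\kappa+2n\big(\alpha(\delta)-t\beta(\delta)\big)+O(\log n).\]
Comparison with \eqref{eq:hyp} shows $\kappa\ge2n\beta(\delta)-O(\log n)$. By \eqref{eq:middle},
\[2r\log(f(P)+1)=\log(f(Q)+1)\ge H(F_h)\ge n\log2+2n\beta(\delta)-O(\log n).\]
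Divide by $2r$ and let $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
Let $\delta>0$ satisfy
\begin{equation}\label{eq:delta}
2\big(\alpha(\delta)+\beta(\delta)\big)<\log(1+1/a).
\end{equation}
The Cartesian power $P^r$ has asymmetry at most $a$, and $f(P^r)=f(P)^r$. By Theorem~\ref{thm:flags}, it satisfies the hypothesis of Theorem~\ref{thm:shadow} once $r$ is large. So $f(P)^r+1\ge(2e^{2\beta(\delta)})^{rd+1}$, and letting $r\to\infty$ gives
\begin{equation}\label{eq:final}
f(P)\ge\big(2e^{2\beta(\delta)}\big)^d\ge(2+2\delta)^d.
\end{equation}
Put $\ell:=\log(2a)\ge\log2$ and $\delta:=1/(20a\ell)$. Then $\delta<0.08$ and
\[\log(1/\delta)=\log10+\ell+\log\ell\le1.31+2\ell.\]
Hence
\[2\big(\alpha(\delta)+\beta(\delta)\big)\le2\delta\Big(1+\delta+\log\frac1\delta\Big)\le11\,\ell\delta=\frac{0.55}a<\frac{\log2}a\le\log\Big(1+\frac1a\Big).\]
So \eqref{eq:delta} holds, and \eqref{eq:final} is the claim.
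\end{proof}

For $a=1$, condition \eqref{eq:delta} allows $\delta=0.104$. Then $2e^{2\beta(\delta)}>2.28$, which is the constant quoted in the introduction.

\end{document}
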